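\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\AD}{\mathbb A}
\newcommand{\ov}{\mathfrak o_v}
\newcommand{\fs}{\mathsf f}
\newcommand{\PP}{\mathscr P}
\newcommand{\NN}{\mathscr N}
\newcommand{\CC}{\mathscr C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Convolution and the volume of height balls}
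\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short real-variable proof of the theorems of Chambert-Loir and
Tschinkel on volumes of height balls, over local fields and over the adeles,
with power-saving error terms and equidistribution. One lemma on the
convolution of measures on the line replaces Igusa integrals, their
meromorphic continuation, and the Tauberian theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main term in a count of points of bounded height is often a volume: that
of the set of local or adelic points obeying the same bound. This is so in the
circle method, and in the ergodic and harmonic analysis of homogeneous
varieties \cite{DRS,EM,GMO}. For semisimple groups, the growth of these volumes
was found in \cite{Mau} over~$\R$ and in \cite{STT,GMO} over the adeles.
Chambert-Loir and Tschinkel \cite{CLT} then found it for general varieties with
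a normal crossings boundary.

Their proof studies the Mellin transform of the height. It continues Igusa
integrals in several complex variables, bounds them in vertical strips,
regularizes an Euler product, and returns to volumes by a Tauberian theorem.
Later accounts, such as \cite{GTT} and \cite[Appendix~A]{Zha}, follow the same
route.

We work instead with the distribution of the logarithmic height, weighted by
the power of the height that cancels its exponential growth. This measure
on~$\R$ is built by convolution from factors of two kinds: those with
exponentially small tails, and those whose distribution function is linear up
to an exponentially small error. A short lemma multiplies such factors, and it
gives the local and the adelic expansions alike.

Throughout, $X$ is a smooth projective variety of pure dimension $n\geq1$ over
a field~$F$ of characteristic zero, and $D=\sum_\alpha d_\alpha D_\alpha$ is a
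nonzero effective divisor. The $D_\alpha$ are irreducible over~$F$, and their
geometric components are smooth and meet transversally. We put $U=X\setminus D$
and fix a divisor
\[ L=\Delta+\sum_\alpha\lambda_\alpha D_\alpha,\qquad \lambda_\alpha>0, \]
where $\Delta$ is effective and contains no~$D_\alpha$. Coefficients may be
rational. Canonical sections are written $\fs_\alpha,\fs_D,\fs_L,\fs_\Delta$.
The bundles $\omega_X$, $\mathscr O(D_\alpha)$, $\mathscr O(\Delta)$ carry
continuous metrics, adelic if $F$ is a number field. They induce metrics on
$\omega_X(D)$ and $\mathscr O(L)$, and every pair of metrics on these two
bundles arises in this way. For $a\geq0$ and $b\geq1$, set
\[ \Lambda_{a,b}(B)=\frac{B^a(\log B)^{b-1}}{a\,(b-1)!}\quad(a>0),
 \qquad \Lambda_{0,b}(B)=\frac{(\log B)^b}{b!}. \]

\subsection{Tamagawa measures}\label{ss.intro1}

Let $F$ be a number field. Assume that $X$ is geometrically integral and that
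$\mathrm H^1(X,\mathscr O_X)=\mathrm H^2(X,\mathscr O_X)=0$. The metric on
$\omega_X$ defines measures $\tau_{X,v}$ on the $X(F_v)$. For a nonempty open
subset $W\subset X$, with integral model~$\mathscr W$, consider the Galois
modules
\[ M^0_W=\mathscr O(W_{\bar F})^*/\bar F^*,\qquad
   M^1_W=\Pic(W_{\bar F})/\text{torsion}. \]

\begin{theo}\label{th.1}
Both modules are free of finite rank, and the Galois action is continuous. In
terms of the local factors of their Artin $\mathrm L$-functions, put
$\gamma_v(W)=\mathrm L_v(1,M^0_W)/\mathrm L_v(1,M^1_W)$. Then
\[ \gamma_v(W)\,\tau_{X,v}(\mathscr W(\ov))=1+\mathrm O(q_v^{-3/2}), \]
where $q_v$ is the cardinality of the residue field~$k_v$.
\end{theo}

Put $\gamma_v(W)=1$ at infinite places, and
$C(W)=\mathrm L^*(1,M^1_W)/\mathrm L^*(1,M^0_W)$, the star denoting the leading
coefficient at $s=1$. We obtain Radon measures
\[ \tau_W=C(W)\prod_v\gamma_v(W)\tau_{X,v}\ \text{ on }W(\AD_F),\qquad
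   \tau_{(X,D)}=H_D\,\tau_U\ \text{ on }U(\AD_F), \]
where $H_D=\prod_v\norm{\fs_D}_v^{-1}$.

\subsection{Height balls over local fields}\label{ss.intro2}

Let $F$ be a local field, let $\tau_{(X,D)}=\norm{\fs_D}^{-1}\tau_X$, and put
\[ V(\theta;B)=\int_{\norm{\fs_L}\geq1/B}\theta\dd\tau_{(X,D)},
   \qquad V(B)=V(1;B). \]
Let $a$ be the maximum of $(d_\alpha-1)/\lambda_\alpha$ over the $\alpha$ with
$D_\alpha(F)\neq\varnothing$, and call $\alpha$ \emph{critical} if it attains
this maximum. We assume that $a$ exists and is nonnegative; otherwise the total
volume is finite. Let $b$ be the largest number of critical divisors through a
point of $X(F)$, and let $Z$ be the set of points where this number is reached.
Thus $Z$ is the disjoint union of the manifolds
$D_A(F)=\bigcap_{\alpha\in A}D_\alpha(F)$, where $A$ runs over the sets of $b$
critical indices. For archimedean~$F$, define a measure on~$Z$ by
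\[ m=\norm{\fs_\Delta}^a\sum_A\ \prod_{\alpha\in A}\lambda_\alpha^{-1}
 \prod_{\alpha\notin A}\norm{\fs_\alpha}^{a\lambda_\alpha-d_\alpha}\ \tau_A . \]
Here $\tau_A$ is the residue measure (see \S\ref{ss.residue}), and $0^0=1$.
The measure $m$ is finite. It is nonzero exactly when $a=0$ or
$Z\not\subset\Delta$.

\begin{theo}\label{th.2}
Suppose first that $F$ is archimedean.
\begin{enumerate}
\item If $m(\Delta(F))=0$, which is automatic when $a>0$, then
$V(\theta;B)/\Lambda_{a,b}(B)\to\int\theta\dd m$ for every continuous
function $\theta$ on $X(F)$.
\item If $a=0$, then $V(B)\sim c\,(\log B)^b$ with $c>0$, whatever $\Delta$ is.
\item If the metrics are smooth, there are a polynomial $P$ and $\delta>0$ such
that $V(B)=B^aP(\log B)+\mathrm O(B^{a-\delta})$.
\end{enumerate}
Suppose next that $F$ is ultrametric.
\begin{enumerate}\setcounter{enumi}{3}
\item If $a=0$ or $Z\not\subset\Delta$, then $V(B)\asymp\Lambda_{a,b}(B)$.
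\end{enumerate}
\end{theo}

When $m\neq0$, part (i) gives both the leading term of $V(B)$ and the
equidistribution of height balls. The conditions on $\Delta$ hold if $L$ has
normal crossings, which is the case covered by the argument of
\cite[\S4.2]{CLT}. The statement in \cite[\S1.2]{CLT} has no such condition,
but one is needed; see \S\ref{ss.ex1}. (Our references to \cite{CLT} are to the
text of September 2009.)

\subsection{Adelic height balls}\label{ss.intro3}

Return to the hypotheses of \S\ref{ss.intro1}, and assume that $\Delta=0$ and
$X(\AD_F)\neq\varnothing$. Put $H_L=\prod_v\norm{\fs_L}_v^{-1}$, and let $V(B)$
be the $\tau_{(X,D)}$-volume of $\{H_L\leq B\}\subset U(\AD_F)$. In this setting
we define
\[ a=\max_\alpha\frac{d_\alpha}{\lambda_\alpha},\qquad
 \CC=\{\alpha:a\lambda_\alpha=d_\alpha\},\qquad b=\#\CC,\qquad E=aL-D . \]
Let $Y\subset X$ be the complement of the support of~$E$. Put
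$\norm{\fs_E}_v=\norm{\fs_L}_v^a/\norm{\fs_D}_v$, and
$H_E=\prod_v\norm{\fs_E}_v^{-1}$ on $Y(\AD_F)$.

\begin{theo}\label{th.3}
The integral $c=\int_{Y(\AD_F)}H_E^{-1}\dd\tau_Y$ is finite and positive. There
are a monic polynomial $P$ of degree $b-1$ and $\delta>0$ such that
\[ V(B)=\frac{c}{a\,(b-1)!\prod_{\alpha\in\CC}\lambda_\alpha}\,
   B^aP(\log B)+\mathrm O(B^{a-\delta}). \]
The probability measures $V(B)^{-1}\mathbf 1_{\{H_L\leq B\}}\tau_{(X,D)}$
converge tightly to $c^{-1}H_E^{-1}\tau_Y$ on $Y(\AD_F)$, and hence on
$X(\AD_F)$.
\end{theo}

In \cite[\S1.3, \S4.4]{CLT} the integral is written over $X(\AD_F)$. The two
agree if $E=0$. If $E\neq0$, the integral over $X(\AD_F)$ vanishes
(\S\ref{ss.ex2}), and it has to be read over $Y(\AD_F)$, as \cite[\S4.3]{CLT}
indicates. The factor $\prod\lambda_\alpha$ is present in \cite[\S4.4]{CLT} but
omitted in \cite[\S1.3]{CLT}.

\subsection{Related work}

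Our convolution lemma is a form of Dirichlet's hyperbola method; general
results of this type go back to Tull \cite{Tul}. Greenblatt \cite{Gre} expands
real-analytic sublevel set integrals by elementary methods. Boucksom and
Jonsson \cite{BJ} use logarithmic coordinates to find the leading term for
degenerating complex volume forms. The subtraction of boundary values in
\S\ref{ss.snc} is the usual device for regularizing divergent integrals.
Comparison of metrics goes back to Peyre \cite{Pey} and is also used in
\cite{CLT,GTT}. The computation on residue discs is Denef's \cite{Den}.

The closest work on the adelic side is that of Takloo-Bighash, Tanimoto and
Tschinkel \cite{TTT}. For equivariant compactifications, they separate one sum
over ideals for each boundary divisor. This gives the limiting volumes of
translated boxes in the dual Picard space \cite[Proposition~3.1]{TTT}, which
they then integrate to reach anticanonical height balls. Our factorization in
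\S\ref{ss.adelic} uses the same idea, and we claim no priority for it. Carried
out on the line, it needs neither boxes nor the second integration, and
Lemma~\ref{le.conv} turns it directly into a full expansion for arbitrary $L$
and~$D$.

Our proof of Theorem~\ref{th.1} is a shortened form of the one in
\cite{CLT}, which extends \cite{Pey}. The simplification claimed here concerns
the volume asymptotics, Theorems~\ref{th.2} and~\ref{th.3}.

\subsection*{Roadmap}

Section~\ref{s.2} provides coordinates along $D$ and proves Theorem~\ref{th.1}.
Section~\ref{s.3} contains the convolution lemma. Theorems~\ref{th.2}
and~\ref{th.3} are proved in Section~\ref{s.4}, and Section~\ref{s.5} gives two
examples.

No result of \cite{CLT} is used. The adelic argument relies on the Lang--Weil
estimate and on the classical count of ideals in a number field. Deligne's
theorem serves only to normalize the measure (Remark~\ref{re.norm}).
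Resolution of singularities is needed only when $\Delta\neq0$.

\section{Charts, residues, and Tamagawa measures}\label{s.2}

\subsection{Adapted charts}

The absolute value of a local field is its modulus, so on $\C$ it is the square
of the usual one. A metric on $\omega_X$ defines $\tau_X$ by the local formula
$\abs\omega/\norm\omega$, for a nonvanishing $n$-form $\omega$
\cite{Wei,Pey}. Over a number field, the Haar measure of $F_v$ gives $\ov$ mass
one for almost all~$v$, and script letters denote integral models.

\begin{lemm}\label{le.chart}
\begin{enumerate}
\item Let $F$ be a local field and $\xi\in X(F)$. There are coordinates
$((x_\alpha),y)\in\prod_{D_\alpha\ni\xi}K_\alpha\times F^r$ centered at~$\xi$,
with $K_\alpha/F$ finite, in which the functions
$\norm{\fs_\alpha}/\abs{x_\alpha}$ and the density of $\tau_X$ are positive and
continuous. They are smooth if the metrics are.
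\item Let $F$ be a number field. For almost all $v$, the following holds. If
$\xi\in\mathscr X(k_v)$ lies on exactly $j$ geometric components of~$D$, then
its residue disc is identified with
$\prod_i\mathfrak m_i\times\mathfrak m_v^{n-j}$, where the $\mathfrak m_i$ are
the maximal ideals of unramified extensions $K_i/F_v$ and
$\sum_i[K_i:F_v]=j$. On this disc, $\tau_{X,v}$ is the Haar measure of mass
$q_v^{-n}$. Each $i$ belongs to one divisor $D_{\alpha(i)}$, and
$\norm{\fs_\alpha}_v=\prod_{\alpha(i)=\alpha}\abs{x_i}_{K_i}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The Galois group permutes the geometric components through~$\xi$. Choose
one in each orbit, with field of definition $K_i$ and local equation $x_i$
over~$K_i$. Expand $x_i$ in a basis of $K_i/F$; the coefficients $x_{ik}$ are
regular functions on $X$ near~$\xi$. By transversality, the conjugates of all
the $x_i$ have independent differentials at~$\xi$. They are linear combinations
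of the $x_{ik}$, which are equal to them in number. So the $x_{ik}$ are part of
a coordinate system.

The geometric components of $D_\alpha$ are conjugate and $\xi$ is rational, so
each $D_\alpha$ through $\xi$ gives exactly one orbit~$i$. Its local equation
is the norm of~$x_i$, whose absolute value is $\abs{x_i}_{K_i}$.

(ii) Discard finitely many places, so that $\mathscr X$ is smooth, the metrics
come from the model, and the geometric components are defined over unramified
extensions and have smooth, transversal reductions. Repeat the construction
with bases of the rings of integers of the~$K_i$. It gives \'etale coordinates
at~$\xi$, and by Hensel's lemma these identify the disc with $\mathfrak m_v^n$.
The wedge product of their differentials generates $\omega_{\mathscr X}$, and
$\prod_{\alpha(i)=\alpha}\mathrm N(x_i)$ generates the ideal of
$\mathscr D_\alpha$. The formulas follow.
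\end{proof}

\subsection{Residue measures}\label{ss.residue}

Let $F$ be archimedean. We normalize $\mathrm dx_\alpha$ so that
$\{\abs{x_\alpha}\leq t\}$ has measure~$t$. The residue measure $\tau_A$ is the
weak limit, as $t\to0$, of $t^{-\#A}\tau_X$ restricted to the tube
$\{\norm{\fs_\alpha}\leq t\text{ for }\alpha\in A\}$. To compute it, write the
coordinates as $(x_A,z)$, with $\tau_X=g\dd x_A\dd z$ and
$\norm{\fs_\alpha}=u_\alpha\abs{x_\alpha}$. Then
$\tau_A=(g/\prod_{\alpha\in A}u_\alpha)(0,z)\dd z$. This is the measure given by
adjunction, with the normalization of \cite[\S4.1]{CLT}.

For a set $A$ of $b$ critical indices, it follows that
\begin{equation}\label{eq.res}
 \norm{\fs_L}^a\tau_{(X,D)}=\varphi(x_A,z)\prod_{\alpha\in A}
 \frac{\mathrm dx_\alpha}{\abs{x_\alpha}}\dd z
 \quad\Longrightarrow\quad
 m=\frac{\varphi(0,z)\dd z}{\prod_{\alpha\in A}\lambda_\alpha}.
\end{equation}
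This remains valid if an $x_\alpha$ is multiplied by a positive smooth
function. Any other $D_\beta$ meeting $D_A(F)$ is not critical, so $x_\beta$
occurs in $\varphi$ with exponent $a\lambda_\beta-d_\beta>-1$. Hence $m$ is
finite. The criterion for $m\neq0$ follows from the same formula.

\subsection{Convergence factors}

We use the Lang--Weil estimate \cite{LW} in the following form. Let
$\mathscr T$ be a scheme of finite type over $\mathfrak o_F$ whose generic
fibre has dimension at most~$d$. Let $N_v$ be the number of $d$-dimensional
geometric components of that fibre fixed by a Frobenius element $\Fr_v$. Then,
for almost all $v$ and with a constant independent of~$v$,
\begin{equation}\label{eq.LW}
 \#\mathscr T(k_v)=N_vq_v^d+\mathrm O(q_v^{d-1/2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.1}]
The vanishing hypothesis gives $\mathrm H^1(X(\C),\Q)=0$ by Hodge theory, and
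$\Pic(X_\C)\simeq\mathrm H^2(X(\C),\Z)$ by the exponential sequence. Thus
$G=\Pic(X_{\bar F})=\Pic(X_\C)$ is finitely generated. Moreover, for a fixed
prime~$p$, the cycle map identifies $G\otimes\Q_p$ with
$\mathrm H^2(X_{\bar F},\Q_p(1))$. Let $\Pi_W$ be the permutation module on the
geometric components of codimension one of $X\setminus W$. The exact sequence
\begin{equation}\label{eq.seq}
 0\to M^0_W\to\Pi_W\to G\to\Pic(W_{\bar F})\to0
\end{equation}
proves the first assertion, since finitely many divisors are defined over a
common finite extension of~$F$.

For almost all $v$, the number $\#\mathscr X(k_v)$ is the alternating sum of
the traces of the geometric Frobenius on the $\mathrm H^i(X_{\bar F},\Q_p)$.
By Deligne \cite{Del}, the eigenvalues in degree $i$ have absolute value
$q_v^{i/2}$. By Poincar\'e duality, the degrees $2n$, $2n-1$, $2n-2$ contribute
$q_v^n$, $0$, and $q_v^{n-1}\tr(\Fr_v|G_\Q)$. Apply \eqref{eq.LW} to the
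complement of~$\mathscr W$, and recall that a residue disc has mass $q_v^{-n}$:
\[ \tau_{X,v}(\mathscr W(\ov))
 =1+\frac{\tr(\Fr_v|G_\Q)-\tr(\Fr_v|\Pi_W)}{q_v}+\mathrm O(q_v^{-3/2}). \]
By \eqref{eq.seq}, $\gamma_v(W)$ has the same expansion with the opposite sign
in the middle term.
\end{proof}

Let $F_\alpha$ be the field of definition of a geometric component
of~$D_\alpha$. The permutation module on these components has
$\mathrm L$-function $\zeta_{F_\alpha}$; let $\kappa_\alpha$ be its residue at
$s=1$. In the setting of \S\ref{ss.intro3}, the sequence \eqref{eq.seq} gives
\begin{equation}\label{eq.YU}
 \gamma_v(Y)=\gamma_v(U)\prod_{\alpha\in\CC}\zeta_{F_\alpha,v}(1)^{-1},
 \qquad C(Y)=C(U)\prod_{\alpha\in\CC}\kappa_\alpha ,
\end{equation}
with $\zeta_{F_\alpha,v}=1$ at infinite places.

\section{Measures on the line: Preliminaries}\label{s.3}

\subsection{The convolution lemma}

Consider the real Radon measures $\mu$ on $\R$ which vanish near $-\infty$ and
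for which $\abs\mu((-\infty,t])$ grows at most polynomially. They form a
commutative algebra under convolution, which we write as a product; the unit
$1$ is the Dirac mass $\delta_0$. Put $N_\mu(t)=\mu((-\infty,t])$.

Let $\ell$ be Lebesgue measure on $[0,\infty)$, so that
$N_{\ell^k}(t)=t^k/k!$ for $t\geq0$. Let $\NN$ be the space of those $r$ in the
algebra with $N_r(t)=\mathrm O(e^{-\delta t})$, as $t\to+\infty$, for some
$\delta>0$. Set
\[ \PP_k=\R\oplus\R\ell\oplus\dots\oplus\R\ell^k\oplus\NN,
   \qquad \PP_{-1}=\NN . \]
For $\mu\in\PP_k$, write $[\mu]_k$ for the coefficient of~$\ell^k$. We say that
a measure vanishing near $-\infty$ has an \emph{exponential moment} if
$\int e^{\eps t}\dd\abs\mu<\infty$ for some $\eps>0$.

\begin{lemm}\label{le.conv}
\begin{enumerate}
\item If $\mu$ has an exponential moment, then $\mu\in\PP_0$ and
$[\mu]_0=\mu(\R)$.
\item If $\mu\in\PP_j$ and $\nu\in\PP_k$, with $j,k\geq0$, then
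$\mu\nu\in\PP_{j+k}$ and $[\mu\nu]_{j+k}=[\mu]_j[\nu]_k$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) holds because $\abs\mu((t,\infty))=\mathrm O(e^{-\eps t})$.

Let $r,r'\in\NN$. If $u+u'\leq t$, then $u\leq t/2$ or $u'\leq t/2$. Therefore
\[ N_{rr'}(t)=\int_{u\leq t/2}\!N_{r'}(t-u)\dd r(u)
 +\int_{u\leq t/2}\!N_r(t-u)\dd r'(u)-N_r(\tfrac t2)N_{r'}(\tfrac t2). \]
Each term decays exponentially, so $rr'\in\NN$.

Next, $\ell r$ is the measure $N_r(t)\dd t$, which has an exponential moment.
Thus $\ell\NN\subset\PP_0$, and by induction $\ell^k\NN\subset\PP_{k-1}$.

Now write $\mu=Q(\ell)+r$ and $\nu=Q'(\ell)+r'$, with polynomials $Q,Q'$. In
the product, every term other than $Q(\ell)Q'(\ell)$ lies in $\PP_{j+k-1}$.
\end{proof}

\subsection{Removing the weight}

\begin{lemm}\label{le.weight}
Let $a\geq0$, $b\geq1$ and $\nu\in\PP_b$. There are a polynomial $P$ and
$\delta>0$ such that
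\[ \int_{t\leq\log B}e^{at}\dd\nu(t)=B^aP(\log B)+\mathrm O(B^{a-\delta}), \]
and $B^aP(\log B)/\Lambda_{a,b}(B)\to[\nu]_b$.
\end{lemm}

\begin{proof}
For $a=0$ this is the definition of $\PP_b$. Let $a>0$. For $k\geq1$, the
measure $\ell^k$ has density $t^{k-1}/(k-1)!$ on $[0,\infty)$. It contributes a
constant plus $B^a$ times a polynomial in $\log B$, with leading term
$\Lambda_{a,k}(B)$. The unit contributes a constant. An element $r\in\NN$
contributes
\[ B^aN_r(\log B)-a\int_{-\infty}^{\log B}e^{at}N_r(t)\dd t , \]
which is $\mathrm O(B^{a-\delta})$ for small $\delta>0$.
\end{proof}

\section{Height distributions and volume estimates}\label{s.4}

In each setting we put $e_\alpha=a\lambda_\alpha-d_\alpha$.

\subsection{Archimedean fields: normal crossings}\label{ss.snc}

We use the notation of \S\ref{ss.intro2}. In this subsection the $d_\alpha$ may
have any sign or vanish, provided $a\geq0$.

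\begin{prop}\label{pr.local}
Assume that $F$ is archimedean, that $\Delta=0$, and that the metrics and
$\theta$ are smooth. Let $\nu$ be the image of
$\theta\norm{\fs_L}^a\tau_{(X,D)}$ under $h=-\log\norm{\fs_L}$. Then
$\nu\in\PP_b$ and $[\nu]_b=\int\theta\dd m$.
\end{prop}

\begin{proof}
By a partition of unity, we may assume that $\theta$ is supported in a small
chart around a point~$\xi$, meeting only the divisors through~$\xi$. If there
are none, $\nu$ has compact support and both sides vanish.

Otherwise, Lemma~\ref{le.chart} gives
$\norm{\fs_L}=u\prod\abs{x_\alpha}^{\lambda_\alpha}$ with $u$ smooth and
positive. Multiply one $x_\alpha$ by a suitable power of~$u$. The Jacobian at
$\xi$ stays invertible, and in the new chart
\[ h=-\sum\lambda_\alpha\log\abs{x_\alpha},\qquad
 \theta\norm{\fs_L}^a\tau_{(X,D)}
 =\varphi(x,y)\prod\abs{x_\alpha}^{e_\alpha}\dd x\dd y . \]
Here $\varphi$ is smooth, with compact support in the region where all
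$\abs{x_\alpha}<1$. We extend it by zero and integrate over that region. Let
$J$ be the set of critical indices of the chart. Then $\#J\leq b$, and
$e_\alpha=-1$ for $\alpha\in J$, while $e_\alpha>-1$ for the others.

Let $R_\alpha$ be the operator that substitutes $0$ for~$x_\alpha$. Then
\[ \varphi=\sum_{I\subset J}\varphi_I,\qquad
 \varphi_I=\prod_{\alpha\in I}R_\alpha
 \prod_{\alpha\in J\setminus I}(1-R_\alpha)\,\varphi . \]
The function $\varphi_I$ does not depend on the $x_\alpha$ with $\alpha\in I$.
It is Lipschitz and vanishes on $\{x_\alpha=0\}$ for each
$\alpha\in J\setminus I$. So it is $\mathrm O(\abs{x_\alpha}^{1/2})$ for each
such~$\alpha$, and hence
$\varphi_I=\mathrm O\bigl(\prod_{\alpha\in J\setminus I}
\abs{x_\alpha}^{1/(2n)}\bigr)$.

The image of $\mathrm dx_\alpha/\abs{x_\alpha}$ on the unit ball under
$-\lambda_\alpha\log\abs{x_\alpha}$ is $\ell/\lambda_\alpha$. Consequently
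\[ \nu=\sum_{I\subset J}\rho_I\prod_{\alpha\in I}\frac{\ell}{\lambda_\alpha}, \]
where $\rho_I$ is the image of
$\varphi_I\prod_{\alpha\notin I}\abs{x_\alpha}^{e_\alpha}\dd x_\alpha\dd y$
under $-\sum_{\alpha\notin I}\lambda_\alpha\log\abs{x_\alpha}$. By the bound
on~$\varphi_I$, this density is dominated by a monomial whose exponents all
exceed $-1$. So $\rho_I$ has an exponential moment, and Lemma~\ref{le.conv}
gives $\nu\in\PP_{\#J}$.

If $\#J<b$, the chart misses $Z$ and both sides vanish. If $\#J=b$, then
$[\nu]_b=\rho_J(\R)\prod_{\alpha\in J}\lambda_\alpha^{-1}$, which equals
$\int\theta\dd m$ by \eqref{eq.res}.
\end{proof}

Since $V(\theta;B)=\int_{t\leq\log B}e^{at}\dd\nu$, Lemma~\ref{le.weight} now
gives parts (i) and (iii) of Theorem~\ref{th.2} for $\Delta=0$ and smooth data.
Part (i) extends to continuous $\theta$ by uniform approximation.

\subsection{General metrics and divisors}\label{ss.general}

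Choose smooth metrics on $\omega_X$ and on the $\mathscr O(D_\alpha)$. Mark
with a subscript $0$ the objects attached to them and to
$L_0=\sum\lambda_\alpha D_\alpha$. Then
\[ \norm{\fs_L}=w\norm{\fs_{L_0}}_0,\qquad \tau_{(X,D)}=\psi\,\tau_{(X,D),0}, \]
with $w\geq0$ and $\psi>0$ continuous on $X(F)$. The zero set of $w$ is
$\Delta(F)$.

\begin{proof}[Proof of Theorem~\ref{th.2}\,(i)]
By \eqref{eq.res} we have $m=\psi w^am_0$. For continuous $\chi$ and $t>0$,
\S\ref{ss.snc} gives $V_0(\chi;tB)/\Lambda_{a,b}(B)\to t^a\int\chi\dd m_0$.

We may assume $\theta\geq0$. Given $\eps>0$, take a finite continuous partition
of unity $(\chi_i)$ and numbers $w_i\geq0$ with $w_i\leq w\leq w_i+\eps$ on the
support of~$\chi_i$. Then
\[ \sum_{w_i>0}V_0(\theta\psi\chi_i;w_iB)\leq V(\theta;B)
   \leq\sum_iV_0(\theta\psi\chi_i;(w_i+\eps)B). \]
Divide by $\Lambda_{a,b}(B)$, let $B\to\infty$, and then let $\eps\to0$. All
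limit points of $V(\theta;B)/\Lambda_{a,b}(B)$ lie between
$\int_{w>0}\theta\dd m$ and $\int\theta\dd m$. These two numbers are equal when
$m(\Delta(F))=0$.
\end{proof}

This argument again allows $d_\alpha$ of any sign. It also shows that
$V(B)=\mathrm O(\Lambda_{a,b}(B))$ for every~$\Delta$.

If $\Delta=0$, parts (ii) and (iii) are already proved. For general~$\Delta$ we
use Hironaka's theorem \cite{Hir}: there is a projective birational morphism
$\pi\colon X'\to X$, with $X'$ smooth, which is an isomorphism over
$X\setminus L$ and such that $\pi^*L$ has strict normal crossings support.

\begin{lemm}\label{le.lower}
Over any local field, there is $\eps>0$ such that
$V(B)\geq V_0(\psi;B^\eps)-\mathrm O(1)$ for $B\geq1$.
\end{lemm}

\begin{proof}
On $X'$, the function $w$ is locally comparable to a monomial and $\pi^*\tau_X$
has bounded density. So $w^{-\eta}$ is $\tau_X$-integrable for some $\eta>0$,
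and $\tau_X\{w<t\}=\mathrm O(t^\eta)$.

On the set $\{\norm{\fs_{L_0}}_0\geq B^{-\eps}\}$ we have
$\norm{\fs_D}^{-1}=\mathrm O(B^{N\eps})$, where
$N=\max d_\alpha/\lambda_\alpha$. The part of this set where $w<B^{\eps-1}$
therefore has $\tau_{(X,D)}$-volume $\mathrm O(B^{N\eps-\eta(1-\eps)})$, which
is bounded for small~$\eps$. On the remaining part, $\norm{\fs_L}\geq1/B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.2}\,(ii), (iii)]
The divisor $D'=\pi^*D-K_{X'/X}$ is supported in $\pi^*L$, and
$\omega_{X'}(D')=\pi^*\omega_X(D)$. With the pulled-back metrics, the triple
$(X',D',\pi^*L)$ has the same function $V(B)$. It falls under the case
$\Delta=0$, with multiplicities of any sign. So either $V$ is bounded, or
$V(B)\sim c'\Lambda_{a',b'}(B)$ with $c'>0$ for the invariants $a',b'$ of this
triple. In the latter case, smooth metrics give
$V(B)=B^{a'}P(\log B)+\mathrm O(B^{a'-\delta})$. The upper bound above forces
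$a'\leq a$.

If $a>0$, this proves (iii), with $P=0$ when $V$ is bounded or $a'<a$. If
$a=0$, the upper bound and Lemma~\ref{le.lower} give $V(B)\asymp(\log B)^b$.
Hence $(a',b')=(0,b)$, which proves (ii) and (iii).
\end{proof}

\subsection{Ultrametric fields}

\begin{proof}[Proof of Theorem~\ref{th.2}\,(iv)]
Take a chart from Lemma~\ref{le.chart}, shrunk and rescaled to a product of
unit balls. Up to bounded factors, the measure is
$\prod\abs{x_\alpha}^{-d_\alpha}\dd x\dd y$ and $\norm{\fs_{L_0}}_0$ is
$\prod\abs{x_\alpha}^{\lambda_\alpha}$. Let $Q$ be the residue cardinality
of~$K_\alpha$. The mass of the shell $\abs{x_\alpha}=Q^{-k}$ is comparable to
the integral of $e^{(d_\alpha-1)t}$ over $[k\log Q,(k+1)\log Q]$.

Hence, for some $C>1$, the contribution of the chart to $V_0(B)$ lies between
$C^{-1}W(B/C)$ and $C\,W(CB)$, where
\[ W(B)=\int_{\substack{t_\alpha\geq0\\ \sum\lambda_\alpha t_\alpha\leq\log B}}
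 \prod_\alpha e^{(d_\alpha-1)t_\alpha}\dd t_\alpha
 =\int_{t\leq\log B}e^{at}\dd\nu(t). \]
Here $\nu$ is the convolution of the measures
$\lambda_\alpha^{-1}e^{-(e_\alpha+1)t/\lambda_\alpha}\dd t$ on $[0,\infty)$. A
critical factor equals $\ell/\lambda_\alpha$, and every other factor has an
exponential moment and positive mass. By Lemmas~\ref{le.conv}
and~\ref{le.weight}, $W=\mathrm O(\Lambda_{a,b})$, and $W\asymp\Lambda_{a,b}$
if the chart is centered on~$Z$.

Finitely many charts cover $X(F)$, so $V_0\asymp\Lambda_{a,b}$. The upper bound
for $V$ follows because $w$ and $\psi$ are bounded. For the lower bound, use a
chart centered on $Z$ and disjoint from~$\Delta$, or use Lemma~\ref{le.lower}
if $a=0$.
\end{proof}

\subsection{Adelic volumes}\label{ss.adelic}

We use the notation of \S\ref{ss.intro3}. Thus $e_\alpha\geq0$, with equality
exactly for $\alpha\in\CC$. Let $\theta=\prod_v\theta_v$, where $\theta_v$ is a
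Borel function on $X(F_v)$ with $\abs{\theta_v}\leq1$, and where $\theta_v=1$ on
$\mathscr Y(\ov)$ for almost all~$v$.

\begin{prop}\label{pr.adelic}
The integral $\int H_E^{-1}\dd\tau_Y$ is finite and positive. The image $\nu$
of $\theta H_L^{-a}\tau_{(X,D)}$ under $\log H_L$ lies in $\PP_b$, and
\[ [\nu]_b=\prod_{\alpha\in\CC}\lambda_\alpha^{-1}
   \int_{Y(\AD_F)}\theta H_E^{-1}\dd\tau_Y . \]
\end{prop}

\begin{proof}
Choose $\eps>0$ with $\eps\lambda_\alpha\leq1/8$ for all~$\alpha$, and
$\eps\lambda_\alpha\leq e_\alpha/2$ for $\alpha\notin\CC$. The measures on
$[0,\infty)$ for which $\norm\mu=\int e^{\eps t}\dd\abs\mu$ is finite form a
Banach algebra. Error terms for measures refer to this norm.

Let $\nu_v$ be the image of $\gamma_v(U)\theta_v\norm{\fs_E}_v\tau_{X,v}$ under
$h_v=-\log\norm{\fs_L}_v$. By Lemma~\ref{le.chart}\,(i), every $\nu_v$ has an
exponential moment. Almost all of them are supported in $[0,\infty)$.

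\emph{Step 1: a good place.} Write $q=q_v$. Let $n_\alpha$ be the number of
geometric components of $D_\alpha$ fixed by $\Fr_v$, which is the number of
primes of $F_\alpha$ of degree one over~$v$. Put
\[ u_v=\tau_{X,v}(\mathscr U(\ov)),\qquad
   z_v=\sum_{\alpha\in\CC}\frac{n_\alpha}{q}\,\delta_{\lambda_\alpha\log q}. \]
Then $u_v=1+\mathrm O(q^{-1/2})$ by \eqref{eq.LW}, and
$\norm{z_v}=\mathrm O(q^{-7/8})$. We claim that, for some $\eta>0$,
\begin{equation}\label{eq.nuv}
 \nu_v=\gamma_v(U)\,u_v\bigl(1+z_v+\mathrm O(q^{-1-\eta})\bigr).
\end{equation}

On a residue disc, Lemma~\ref{le.chart}\,(ii) gives
$e^{\eps h_v}\norm{\fs_E}_v=\prod\abs{x_i}^{s_i}$, where
$s_i=e_{\alpha(i)}-\eps\lambda_{\alpha(i)}\geq-1/8$. Let $Q$ be the residue
cardinality of $K_i$, and let $k\geq1$. The mean over $\mathfrak m_i$ of
$\abs{x_i}^{s_i}\mathbf 1_{\{\abs{x_i}\leq Q^{-k}\}}$ is at most
\[ \sum_{l\geq k}Q^{1-l(1+s_i)}\leq3\,Q^{1-k(1+s_i)} . \]
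We sort the discs by the number $j$ of geometric components through their
reduction, count them with \eqref{eq.LW}, and record their contributions to
$\nu_v/\gamma_v(U)$.
\begin{itemize}
\item The discs with $j=0$ contribute $u_v\delta_0$.
\item For each $j\geq2$ there are $\mathrm O(q^{n-j})$ discs, each contributing
$\mathrm O(q^{-n+j/8})$. The total is $\mathrm O(q^{-7/4})$.
\item There are $n_\alpha q^{n-1}+\mathrm O(q^{n-3/2})$ discs with $j=1$
on~$D_\alpha$. If $\alpha\notin\CC$, they contribute
$\mathrm O(q^{-1-e_\alpha/2})$.
\item If $j=1$ and $\alpha\in\CC$, then $\theta_v=\norm{\fs_E}_v=1$ on these
discs. The shells $\abs{x_1}=q^{-1}$ fill a proportion $1-q^{-1}$ of them, and
contribute $n_\alpha q^{-1}\delta_{\lambda_\alpha\log q}+\mathrm O(q^{-11/8})$.
The remainder is $\mathrm O(q^{-7/4})$, by the bound with $k=2$.
\end{itemize}
Dividing $z_v$ by $u_v$ changes it by $\mathrm O(q^{-11/8})$. This proves
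\eqref{eq.nuv}, with some $\eta\leq3/8$.

\emph{Step 2: the factorization.} For $\alpha\in\CC$, let $\mathfrak a$ and
$\mathfrak p$ run over the nonzero ideals and prime ideals of
$\mathfrak o_{F_\alpha}$. Define
\[ \iota_\alpha=\sum_{\mathfrak a}
 \frac{\delta_{\lambda_\alpha\log\mathrm N\mathfrak a}}{\mathrm N\mathfrak a},
 \qquad g_v=\prod_{\alpha\in\CC}\prod_{\mathfrak p\mid v}
 \Bigl(1-\frac{\delta_{\lambda_\alpha\log\mathrm N\mathfrak p}}
 {\mathrm N\mathfrak p}\Bigr),\qquad \rho_v=g_v\nu_v , \]
with $g_v=1$ at infinite places. We have $g_v=1-z_v+\mathrm O(q_v^{-7/4})$, so
\eqref{eq.nuv} gives
\[ \rho_v=\gamma_v(U)\,u_v\bigl(1+\mathrm O(q_v^{-1-\eta})\bigr). \]
By Theorem~\ref{th.1}, $\sum_v\abs{\gamma_v(U)u_v-1}<\infty$. Apart from
finitely many factors, the product $\rho=\prod_v\rho_v$ therefore converges
absolutely in the Banach algebra. In particular, $\rho$ has an exponential
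moment.

Fix $T\in\R$, and let $S$ be a growing finite set of places. Once $S$ is large,
the condition $\log H_L\leq T$ forces $x_v\in\mathscr U(\ov)$ for all
$v\notin S$. So on $(-\infty,T]$, the measure $\nu$ is the limit in total
variation of
\[ C(U)\prod_{v\in S}\nu_v=C(U)\prod_{v\in S}\rho_v\prod_{v\in S}g_v^{-1}. \]
By unique factorization of ideals, the last product eventually agrees with
$\prod_{\alpha\in\CC}\iota_\alpha$ on any given half-line $(-\infty,T']$. The
supports of all these products have a common lower bound. Hence
\begin{equation}\label{eq.fact}
 \nu=C(U)\,\rho\prod_{\alpha\in\CC}\iota_\alpha .
\end{equation}

\emph{Step 3: the leading coefficient.} By the theorem of Dedekind and Weber
\cite[Chapters 6 and~7]{Mar}, the number of ideals of norm at most $x$ is
$\kappa_\alpha x+\mathrm O(x^{1-1/[F_\alpha:\Q]})$. Partial summation gives
\[ N_{\iota_\alpha}(t)=\kappa_\alpha t/\lambda_\alpha+\text{constant}
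   +\mathrm O(e^{-\delta t}). \]
Thus $\iota_\alpha\in\PP_1$ and $[\iota_\alpha]_1=\kappa_\alpha/\lambda_\alpha$.
Lemma~\ref{le.conv}, applied to \eqref{eq.fact}, shows that $\nu\in\PP_b$. The
mass of $g_v$ is $\prod_{\alpha\in\CC}\zeta_{F_\alpha,v}(1)^{-1}$, so
\eqref{eq.YU} yields
\[ [\nu]_b\prod_{\alpha\in\CC}\lambda_\alpha=C(Y)\,\rho(\R)
 =C(Y)\prod_v\gamma_v(Y)\int_{X(F_v)}\theta_v\norm{\fs_E}_v\dd\tau_{X,v}. \]

For $\theta=1$, this absolutely convergent product has positive factors, so it
is finite and positive. It equals $\int H_E^{-1}\dd\tau_Y$, by monotone
convergence over the sets
$\prod_{v\in S}Y(F_v)\times\prod_{v\notin S}\mathscr Y(\ov)$. For
general~$\theta$, dominated convergence identifies it with
$\int\theta H_E^{-1}\dd\tau_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.3}]
The integral of $\theta$ over $\{H_L\leq B\}$ against $\tau_{(X,D)}$ is
$\int_{t\leq\log B}e^{at}\dd\nu$. Apply Proposition~\ref{pr.adelic} and
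Lemma~\ref{le.weight}. The choice $\theta=1$ gives the expansion of $V(B)$.

Next take $\theta_v$ continuous with compact support in $Y(F_v)$, and equal to
the indicator function of $\mathscr Y(\ov)$ for almost all~$v$. By the
Stone--Weierstrass theorem, these test functions suffice for vague convergence
on $Y(\AD_F)$. The limit is a probability measure, so the convergence is tight.
\end{proof}

\begin{rema}\label{re.norm}
Theorem~\ref{th.1} was used only to know that the $\gamma_v(U)$ and
$\gamma_v(Y)$ are convergence factors. One may drop the cohomological
hypothesis, take $\gamma_v(U)=1/u_v$ for almost all $v$ and $C(U)=1$, and define
$\gamma_v(Y)$ and $C(Y)$ by \eqref{eq.YU}. The $\gamma_v(Y)$ are then
convergence factors by \eqref{eq.LW}. Theorem~\ref{th.3} holds for these
measures with the same proof, and without Deligne's theorem.
\end{rema}

\begin{rema}
The continuation of the height zeta function now comes out as a corollary. In
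Proposition~\ref{pr.local} or~\ref{pr.adelic}, write $\nu=\sum_kc_k\ell^k+r$
with $r\in\NN$. The Mellin transform of the height at $a+s$ is
\[ \int e^{-st}\dd\nu=\sum_kc_ks^{-k}+s\int e^{-st}N_r(t)\dd t . \]
The last term is holomorphic for $\operatorname{Re}s>-\delta$, with at most
linear growth in vertical strips.
\end{rema}

\section{Examples}\label{s.5}

\subsection{A component of $L$ through the deepest stratum}\label{ss.ex1}

On $\mathbf P^2_\R$, with coordinates $[x:y:z]$, take
$D=d(\{x=0\}+\{y=0\})$ and $L=\{xy(x-y)=0\}$. Then $a=d-1$ and $b=2$, and $Z$
is the point $[0:0:1]$, which lies on $\Delta=\{x=y\}$. Blow up this point. The
exceptional curve has multiplicity $3$ in $\pi^*L$ and $2d-1$ in~$D'$, and the
strict transforms of the two axes are disjoint.

For $d=2$, the exceptional curve has ratio $2/3<1$. Hence $(a',b')=(1,1)$, and
$V(B)\sim cB$ with $c>0$. The growth is not of order $B\log B$.

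For $d=1$, the exceptional curve is critical. Each of its two intersections
with the axes carries one third of the mass of~$m$. So
$V(B)/\Lambda_{0,2}(B)\to\frac23m(Z)$, and the hypothesis of
Theorem~\ref{th.2}\,(i) cannot be omitted.

\subsection{The adelic constant when $E\neq0$}\label{ss.ex2}

Let $X=\mathbf P^1\times\mathbf P^1$ over~$\Q$, with its two divisors at
infinity $D_1,D_2$ and the standard metrics. Take $D=2D_1+2D_2$ and
$L=D_1+2D_2$. Then $\tau_{(X,D)}$ is the usual Haar measure on $\AD_\Q^2$, and
$a=2$, $b=1$, $E=2D_2$, $Y=\mathbf P^1\times\mathbf A^1$. The Tamagawa volume of
$\mathbf P^1$ is $4/\zeta(2)$, and
\[ \int_{\AD_\Q}\prod_v\max(1,\abs{x_v}_v)^{-4}\dd x
   =\frac83\prod_p\frac{1-p^{-4}}{1-p^{-3}}=\frac{8\,\zeta(3)}{3\,\zeta(4)}. \]
Theorem~\ref{th.3} gives
\[ V(B)=\frac{16\,\zeta(3)}{3\,\zeta(2)\zeta(4)}\,B^2+\mathrm O(B^{2-\delta}). \]

Using $\tau_X$ instead of $\tau_Y$ would insert the factor
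$\prod_p(1-p^{-1})=0$. In general, it inserts
$\prod_v\prod_{\alpha\notin\CC}\zeta_{F_\alpha,v}(1)^{-1}$, which vanishes
whenever $E\neq0$.

\end{document}
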